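\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\er{\varepsilon}
\def\la{\lambda}
\def\ph{\varphi}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\n{\nabla}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{The smoothness threshold for absolute continuity of the periodic Maxwell operator in a rectangular cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maxwell operator in a rectangular cylinder filled with an isotropic medium that is periodic along the axis. The spectrum is shown to be absolutely continuous for coefficients of class $W^1_3$, in particular for Lipschitz ones. For every $\alpha<1$ we construct scalar coefficients of class $C^\alpha$ for which the operator has an eigenvalue.
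\end{abstract}

\section*{Introduction}
Consider a cylinder $\Pi=U\times\R$ with a bounded cross-section $U\subset\R^2$ and perfectly conducting walls. The medium inside it is described by two scalar functions $\er$, $\mu$ such that
\begin{equation}\label{01}
0<c_0\le\er,\mu\le c_1,\qquad \er(x+e_3)=\er(x),\quad \mu(x+e_3)=\mu(x).
\end{equation}
The corresponding Maxwell operator is
\begin{equation}\label{02}
{\cal M}(u,v)=(i\er^{-1}\rot v,\,-i\mu^{-1}\rot u).
\end{equation}
By periodicity it has no singular continuous spectrum, and its eigenvalues, if any, have infinite multiplicity (see \cite{Ku,FS}). We ask how smooth $\er$ and $\mu$ must be in order to exclude eigenvalues.

For smooth periodic isotropic media in $\R^3$ absolute continuity is due to A.~Morame \cite{Mo}. T.~A.~Suslina \cite{Su} treated the space and the layer for coefficients with two Sobolev derivatives, and soft waveguides were considered in \cite{FK}. The work closest to ours is that of N.~Filonov and A.~Prokhorov \cite{FP}. They reduced the problem in a cylinder to a Robin problem for a matrix Schr\"odinger operator. Using theorems of I.~Kachkovskiy, they obtained absolute continuity for a disk if $\er,\mu\in W^2_2$, and for a rectangle if $\er,\mu\in W^2_p$, $p>3/2$. In the opposite direction, M.~N.~Demchenko \cite{D} found a compactly supported solution of the Maxwell system with H\"older \emph{matrix} coefficients; see \cite{F} for second order equations. The case of nonsmooth \emph{scalar} coefficients is listed as open in \cite{FP}.

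We show that for a rectangle the threshold is exactly one derivative. The condition $\er,\mu\in W^1_3$ is sufficient, and no H\"older condition of order less than one is sufficient.

For the positive statement we pass to a Schr\"odinger system, as in \cite{Mo,Su,FP}, and apply the scheme of L.~Thomas \cite{Th}. The required estimate holds on average over the complex quasimomentum. Such averaging was introduced by B.~Haberman and D.~Tataru in the Calder\'on problem \cite{HT,H}.

The example occupies most of the paper. Like the solutions in \cite{Pl,F,D,KLP}, our eigenfunction passes through higher and higher transversal frequencies. Here, however, the passage takes infinitely many periods, and the same coefficients have to serve in all of them. Each period contains one well and a sequence of weak gratings of increasing frequency. An approximate solution consists of a mode trapped by one well and of wave packets at the edges of the gratings to its right. A Carleman estimate shows that the error can be removed by a small \emph{periodic} change of the medium, up to sources in the wells on the left. These sources then vanish by self-adjointness. The combination of a Carleman estimate, duality and a fixed point theorem is borrowed from control theory (see \cite{FI}).

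\section{Formulation of results}
We use the definition of \cite{BS,FP}. The operator \eqref{02} acts in the subspace of $L_2(\Pi,\mathbb C^3,\er\,dx)\oplus L_2(\Pi,\mathbb C^3,\mu\,dx)$ given by
$$
\div(\er u)=\div(\mu v)=0,\qquad v_\nu|_{\dd\Pi}=0 .
$$
It is self-adjoint on the domain where $\rot u,\rot v\in L_2$ and the tangential component of $u$ vanishes on $\dd\Pi$. All conditions are taken in the weak sense. By $\widetilde W^l_p(\Pi)$ we denote the periodic functions that belong to $W^l_p$ on bounded parts of $\Pi$. We need the following regularity result.

\begin{theorem}[{\cite[Theorem 1.1]{FP}, see also \cite{PF}}]\label{t11}
If $U$ is convex, \eqref{01} holds and $\er,\mu\in\widetilde W^1_3(\Pi)$, then $\operatorname{Dom}{\cal M}\subset H^1(\Pi,\mathbb C^6)$.
\end{theorem}

Our main result is as follows.

\begin{theorem}\label{t12}
Let $U=(0,a_1)\times(0,a_2)$ be an arbitrary rectangle.

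a) If $\er,\mu\in\widetilde W^1_3(\Pi)$ satisfy \eqref{01}, then the spectrum of $\cal M$ is absolutely continuous.

b) For every $\alpha<1$ there are scalar functions $\er,\mu\in C^\alpha(\overline\Pi)$ satisfying \eqref{01} such that $\cal M$ has a positive eigenvalue.
\end{theorem}

\begin{cor}
Let $U$ be a rectangle and $0<\alpha\le1$. The spectrum of $\cal M$ is absolutely continuous for all $\er,\mu\in C^{0,\alpha}(\overline\Pi)$ satisfying \eqref{01} if and only if $\alpha=1$. For the classes $\widetilde W^s_p(\Pi)$ with $p\ge3$ this is so if and only if $s\ge1$.
\end{cor}

\begin{rem}
Since $W^2_{3/2}\subset W^1_3$, part a) contains the result of \cite{FP} for the rectangle together with its endpoint $p=3/2$.
\end{rem}

\begin{rem}
We do not treat other cross-sections, or the classes $W^1_p$ with $p<3$. Part b) makes no claim about the operator in $L_2(\R^3)$.
\end{rem}

\section{Lemmas}
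Write $x=(x',t)$, $t=x_3$. Let $\T=\R^2/(2a_1\Z\times2a_2\Z)$, let $\Gamma$ be the dual lattice, and let $\sigma_i$ change the sign of the $i$-th coordinate. We extend $\er,\mu$ to $\T\times\R$ as even functions of $x_1$ and $x_2$. A pair of real vector fields $X=(E,H)$ is called \emph{symmetric} if
$$
E(\sigma_ix)=-\sigma_iE(x),\qquad H(\sigma_ix)=\sigma_iH(x),\qquad i=1,2 .
$$
All pairs of fields below are symmetric. Put
$$
m=(\er,\mu),\quad mX=(\er E,\mu H),\quad {\cal R}X=(\rot H,\rot E),\quad L_m={\cal R}-\la m .
$$
The operator $L_m$ is self-adjoint in $L_2(\T\times\R)$. Under reflection in the walls and the substitution $(u,v)=(E,-iH)$, the eigenspace of $\cal M$ corresponding to $\la$ is spanned by the symmetric $L_2$-solutions of $L_mX=0$, $\div(mX)=0$. For $\la\ne0$ the second equation follows from the first. For a set $I\subset\R$ we write $\|\cdot\|_I$ for the norm in $L_2(\T\times I)$.

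We use the quaternionic form of the equations (see \cite{Kr}). Vectors are identified with imaginary quaternions, and $D=\sum e_i\dd_i$, so that $D^2=-\Delta$. For a vector field $Y$ and a scalar function $g$ one has
\begin{equation}\label{21}
D\Phi+\Phi\,\n g=e^{g}\rot Y-e^{-g}\div(e^{2g}Y),\qquad \Phi=e^gY .
\end{equation}
Moreover, $-e_3D=\dd_t+A_0$, where $A_0=-e_3(e_1\dd_1+e_2\dd_2)$. The symbol of $A_0$ is Hermitian, with eigenvalues $\pm|\xi|$.

The first lemma is the only one needed for part a). On $\T^3=\T\times\R/\Z$ let
$$
H_\tau=-\dd_1^2-\dd_2^2+(-i\dd_t+\pi+i\tau)^2 .
$$

\begin{lemma}\label{l21}
Let $V=V_0+\sum\dd_iF_i$ with matrix functions $V_0\in L_{3/2}(\T^3)$, $F_i\in L_3(\T^3)$. Then
$\liminf_{\tau\to\infty}\||H_\tau|^{-1/2}V|H_\tau|^{-1/2}\|=0$.
\end{lemma}

\begin{proof}
Let $K$ be a large power of two, and let $[\,\cdot\,]_p$ be the norm in $L_p([K,2K],d\tau/K)$. It suffices to prove that for scalar $F$
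\begin{equation}\label{22}
\left[\||H_\tau|^{-1/2}(\dd_iF)|H_\tau|^{-1/2}\|\right]_3\le C\|F\|_3 .
\end{equation}
Indeed, $V_0$ is a constant plus the divergence of a field from $W^1_{3/2}\subset L_3$. Smooth functions are dense in $L_3$, and bounded potentials contribute $O(1/\tau)$.

Let $P_r$ be the projection in $L_2(\T)$ onto the frequencies $||\xi|-\tau|\le r$. We claim that for $1\le r\le s\le K$ and $i=1,2$
\begin{equation}\label{23}
[\|P_s(\dd_if)P_r\|]_3+s[\|P_sfP_r\|]_3\le CK(rs)^{1/3}\|f\|_{L_3(\T)} .
\end{equation}
For the second term this follows from $\|P_ru\|_6\le C(Kr)^{1/3}\|u\|_2$. Next, $\|P_s(\dd_if)P_r\|\le CK\|f\|_\infty$, because $\dd_if=[\dd_i,f]$. The mean square of the Hilbert--Schmidt norm of this operator is at most
$$
\frac{Cr}K\sum_{0<|p|\le6K}|p|^2|\hat f(p)|^2\,\#\{\xi\in\Gamma:|\xi|\le3K,\ ||\xi+p|-|\xi||\le2s\}.
$$
The points counted lie in a strip of width $CKs/|p|$, so there are at most $CK^2s/|p|$ of them. The whole expression is therefore at most $CK^2rs\|f\|_2^2$. The Marcinkiewicz theorem gives \eqref{23}.

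The symbol of $H_\tau$ is $|\xi|^2+(\xi_3+i\tau)^2$, $\xi_3\in\pi+2\pi\Z$. Its modulus is comparable to $d(K+d)$, where $d=||\xi|-\tau|+|\xi_3|$. Let $Q_r$, $r=2,4,\dots,K$, project onto $r/2<d\le r$, and let $Q_\infty$ project onto $d>K$. If $\||H_\tau|^{1/2}u\|_2\le1$, then the Bernstein and Sobolev inequalities give
$$
\|Q_ru\|_6+K^{-1}\|\n Q_ru\|_6\le C(r/K)^{1/6},\qquad
\|Q_\infty u\|_6+K\|Q_\infty u\|_2+\|\n Q_\infty u\|_2\le C .
$$
After integration by parts, H\"older's inequality bounds all terms of \eqref{22} that contain $Q_\infty$.

Let $F=\sum F_\varrho$, $\varrho=1,2,4,\dots$, be a smooth dyadic decomposition in the frequency dual to $t$. Interpolation between $L_2$ and $L_\infty$ gives $\sum\|F_\varrho\|_3^3\le C\|F\|_3^3$. For $r\le s$ only $\varrho\le Cs$ contribute to $Q_s(\dd_iF)Q_r$. We apply \eqref{23} for each $t$, using its second term if $i=3$. Then we apply the vector-valued Bernstein inequality in $t$, either to $Q_ru$ (from $L_2$ to $L_6$) or to the operator function (from $L_3$ to $L_\infty$). This yields
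$$
K^{-1}(rs)^{-1/2}[\|Q_s(\dd_iF)Q_r\|]_3\le C(r/s)^{1/6}\sum_{\varrho\le Cs}\min(1,\varrho/r)^{1/3}\|F_\varrho\|_3 .
$$
For fixed $s/r=2^l$ the blocks act between mutually orthogonal subspaces, so the norm of their sum is at most the $\ell_3$-norm of their norms. By Young's inequality they contribute at most $C(1+l)2^{-l/6}\|F\|_3$ to \eqref{22}. We sum over $l\ge0$ and treat $s<r$ by taking adjoints.
\end{proof}

In the rest of this section and in Sections 3 and 4,
$$
\la=1/2,\qquad \Gamma=\Z\times\beta\Z,\qquad \beta\ge2,\quad \beta^2\text{ is an integer or is irrational}.
$$
The only $x'$-independent symmetric pairs are $(0,H_3(t)e_3)$. Hence the spectrum of $\cal R$ meets $(-1,1)$ only at zero, and $\|L_1^{-1}\|\le2$.

\begin{lemma}\label{l22}
There are arbitrarily large integers $k_0$ with the following property. For some $w(t)\ge1$ with $w-1\in C_0^\infty(-1,1)$, the operator $L^0=L_{(w,1)}$ is Fredholm and its kernel is spanned by
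$$
G_0=(E_0,\la^{-1}\rot E_0),\qquad E_0=f(t)\sin(k_0x_1)\,e_2 .
$$
Here $f>0$, and $f=c_\pm e^{-\omega_0|t|}$ for $\pm t\ge1$, where $\omega_0^2=k_0^2-\la^2$.
\end{lemma}

\begin{proof}
We choose $k_0$ so that $(\pm k_0,0)$ are the only points of $\Gamma$ of length $k_0$. If $\beta^2$ is irrational, any $k_0$ will do. Otherwise take a prime modulo which $-\beta^2$ is a quadratic nonresidue.

By the usual separation into TE and TM waves, the square of $m^{-1}{\cal R}$ on the complement of its kernel is the orthogonal sum of the operators
$$
w^{-1}(-\dd_t^2+|\xi|^2)\quad(\xi_1,\xi_2\ge0,\ \xi\ne0),\qquad
-\dd_tw^{-1}\dd_t+w^{-1}|\xi|^2\quad(\xi_1,\xi_2>0).
$$
The spectrum of this sum below $1$ is discrete, so $L^0$ is Fredholm.

Let $w-1$ be supported in $B=[-d,d]$ and have integral $a$. Choose $a$ so that the lowest eigenvalue of $-\dd_t^2-\la^2w$ is $-k_0^2$. A fixed test function shows that $a$ stays bounded as $d\to0$.

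If a TE eigenfunction $f$ with eigenvalue $\la^2$ has a zero, this zero lies in $B$. Then $\|f'\|^2\le\int(w-1)f^2\le2ad\|f'\|^2$, which is impossible for small $d$. So $f$ is the ground state and $\xi=(k_0,0)$. For a TM eigenfunction put $Q=\int w^{-1}(f'^2+f^2)$. Then $\max_Bf^2\le2f(d)^2+2(2d+a)Q\le CQ$. Hence $Q\le\la^2\|f\|^2\le(1+Cd)Q/4$, which is also impossible for small $d$.
\end{proof}

For two pairs we write $(E,H)\circ(E',H')=(E\cdot E',H\cdot H')\in\R^2$. Let $I_0=(2,5)$.

\begin{lemma}\label{l23}
For every $\eta>0$ there is $C_\eta$ such that
$$
\|X\|_{I_0}\le\eta\|X\|_{H^1(\T\times I_0)}+C_\eta(\|L_1X\|_{I_0}+\|G_0\circ X\|_{I_0}).
$$
\end{lemma}

\begin{proof}
By compactness it suffices to show that $L_1X=0$ and $G_0\circ X=0$ imply $X=0$. The second equality means that
$$
E_2=0,\qquad \omega_0H_1\sin k_0x_1+k_0H_3\cos k_0x_1=0 .
$$
The Fourier coefficient of $H$ vanishes at $\xi=0$. At $\xi\ne0$ it is a combination of $\exp(\pm t\sqrt{|\xi|^2-\la^2})$. Hence the last relation holds separately for the part of $H$ with a given exponent and given $|\xi_2|$. In this part $H_3$ is a multiple of a single function $\cos\xi_1x_1\cos\xi_2x_2$. Putting $x_1=0$ we get $H_3=0$, and then $H_1=0$. Now $\rot E=\la H$ gives $\dd_2E_1=\dd_2E_3=0$. Both $E_1$ and $E_3$ are odd in $x_2$, so $X=0$.
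\end{proof}

Fix $\zeta\in C_0^\infty(-1,1)$ with $\zeta\ge0$ and $\zeta=1$ on $[-1/2,1/2]$. Put $\Theta={\cal R}(\zeta(t)G_0)$. Then $\div\Theta=0$ and $\langle\Theta,G_0\rangle>0$. Pairing with $G_0$ shows that $L^0+\langle\cdot,\Theta\rangle\Theta$ has trivial kernel, so this operator is boundedly invertible. For a period $\Lambda>2$ let
$$
\Theta_n=\Theta(x',t-n\Lambda),\qquad {\cal K}X=\sum_{n<0}\langle X,\Theta_n\rangle\Theta_n .
$$

\begin{lemma}\label{l24}
Let $m$ be bounded and $\Lambda$-periodic. If $X\in L_2$, $(L_m+{\cal K})X=0$ and $\langle X,\Theta_0\rangle\ne0$, then $L_mX=0$.
\end{lemma}

\begin{proof}
Put $z_n=\langle X,\Theta_n\rangle$, and let $S$ be the shift with $S\Theta_n=\Theta_{n+1}$. For $k\ge1$ the equality $\langle L_mX,S^kX\rangle=\langle X,S^kL_mX\rangle$ reads $\sum_{n<0}z_nz_{n-k}=\sum_{n<0}z_nz_{n+k}$. Thus $\sum_{n=-k}^{-1}z_nz_{n+k}=0$. Since $z_0\ne0$, induction on $k$ gives $z_{-k}=0$.
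\end{proof}

We turn to the gratings. Fix $0<\gamma\le10^{-6}$ and $R\ge16$. From now on the constants $c,C$ and those in $O(\cdot)$ depend only on $\beta,\gamma,R$. In the next two lemmas $K$ is a sufficiently large integer and
$$
q=K^\gamma,\qquad b=q^8 .
$$
Fix a smooth monotone function $\chi_0$ equal to $0$ for $t\le-1/2$ and to $1$ for $t\ge1/2$. Let $\chi(t)$ be $\chi_0(bt)$ (a \emph{rising edge}) or $1-\chi_0(bt)$ (a \emph{falling edge}), and put
\begin{equation}\label{24}
g=bK^{-1}\chi(t)\cos2Kx_1 .
\end{equation}
Then $|\n g|\le Cb$ and $|\dd_t\n g|\le C_1b^2/8$, with an absolute constant $C_1$. For $k\in\Gamma$ put
$$
u_1=\sin k_1x_1\sin k_2x_2,\quad u_2=\cos k_1x_1\cos k_2x_2,\quad W^l_k=(|k|^{-1}\n_{x'}u_l,\,-u_l).
$$

\begin{lemma}\label{l25}
Let $k\in\Gamma$, $0<k_1\le k_2$, $Kq^{-9}/3\le|k|\le3RK$, and let either $k_1=K$ or $k_1\le K-q^{10}$. In the first case put $\iota=1$, $\eta=q^{26}/K$. In the second put $\iota=0$, $\eta=q^{26}/K+b/(K-k_1)$. Then for $m=(e^{2g},e^{-2g})$ the equation $L_mX=0$ has smooth solutions
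$$
X^1=p_1(t)\big((W^1_k,0)+O(\eta)\big),\qquad X^2=p_2(t)\big((0,W^2_k)+O(\eta)\big)
$$
such that $|\n X^l|\le CKp_l$, $p_l>0$, $p_l(0)=1$ and
$$
-p_l'/p_l=|k|+\iota\,b\chi K/|k|+O(q^6).
$$
\end{lemma}

\begin{proof}
Since $\er\mu=1$ and $\dd_2\er=0$, every solution of $\div(\er\n u)+\la^2\er u=0$ produces a solution of $L_mX=0$, namely
\begin{equation}\label{25}
E=\n\dd_2u+\la^2ue_2,\qquad H=\la\er\,\n u\times e_2 .
\end{equation}
For $u=e^{-g}f(x_1,t)\cos k_2x_2$ the scalar equation becomes $f_{tt}=(\Omega^2+Q)f$, where
$$
\Omega=(-\dd_1^2+k_2^2-\la^2)^{1/2},\qquad Q=\Delta g+|\n g|^2=-4Kb\chi\cos2Kx_1+O(b^2).
$$
We work in the space of absolutely convergent sine series with frequencies $\equiv\pm k_1\pmod{2K}$. The lowest eigenvalue of $\Omega$ there is $\omega=(|k|^2-\la^2)^{1/2}$. The vector $Y=e^{\omega t}(\Omega f-f_t,\Omega f+f_t)$ satisfies
$$
Y'=\operatorname{diag}(\omega-\Omega,\omega+\Omega)Y+B(t)Y,\qquad BY=\tfrac12(-1,1)\,Q\Omega^{-1}(Y_1+Y_2).
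$$
Here $\|B\|\le B_0=CKb/|k|$. The diagonal operator has the simple eigenvalue $0$, with eigenvector ${\bf e}=(\sin k_1x_1,0)$. Its other eigenvalues have modulus at least $d$, where $d=cK$ if $\iota=1$ and $d=c\min(|k|,K-k_1)$ if $\iota=0$. Considering $|k|\le K/2$ and $|k|>K/2$ separately, we find
$$
B_0/d\le C\eta\le Cq^{-2},\qquad B_0^2/d\le Cq^6 .
$$

Let $y(t){\bf e}$ be the component of $Y$ along $\bf e$. Integrate this component from $t=0$, those with negative eigenvalues from $-\infty$, and the others from $+\infty$. The resulting integral operator has norm $O(B_0/d)$ for the norm $\sup e^{-d|t|/2}\|Y(t)\|$. So the solutions with finite norm form a one-dimensional space parametrized by $y(0)$, and they satisfy $\|Y-y{\bf e}\|\le C|y|B_0/d$ at $t=0$. This space does not depend on the choice of the origin. Hence, for $y(0)=1$, the inequality holds for all $t$ and $y$ has no zeros.

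The coefficient of $\sin k_1x_1$ in $\cos2Kx_1\sin k_1x_1$ is $-\iota/2$. Therefore $y'/y=-\iota b\chi K/\omega+O(q^6)$. With $p_1=e^{-\omega t}y$, both $2\Omega f$ and $-2f_t$ equal $p_1(\sin k_1x_1+O(\eta))$. Multiplying \eqref{25} by $-2/k_2$, we obtain $X^1$. The gradient bound is the interior elliptic estimate on balls of radius $1/K$.

For $X^2$ interchange $E$ and $H$, replace $g$ by $-g$, and interchange sines and cosines in $u$. The leading term of $Q$ and the coefficient $-\iota/2$ both change sign, so the rate is the same.
\end{proof}

The last lemma will allow one periodic perturbation to act independently in different periods. Put $K_*=K$ for a rising edge and $K_*=K/2$ for a falling one, and let
$$
k_1(s)=\min(s/4,K_*),\quad k_2(s)=\sqrt{s^2-k_1(s)^2},\quad c(s)=(K/s)^{300}e^{-600Rs/K}.
$$
On the interval $[Kq^{-9}/2,2RK]$ we have $C^{-1}\le c(s)\le K^{1/100}$.

\begin{lemma}\label{l26}
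Let $s_n$ be points of this interval at mutual distances at least $q^{12}$. Let $k^n\in\Gamma$, $k^n=k(s_n)+O(q^{10})$, and $1/3\le c_n/c(s_n)\le3$. Let $Y_n\in H^1(\T,\R^3)$ be such that $|\hat Y_n(\xi)|$ is even in $\xi_1$ and in $\xi_2$. Then for $l=1,2$
$$
\sum_n\|Y_n\|^2\le C\Big\|\sum_nc_nW^l_{k^n}\cdot Y_n\Big\|^2+Cq^{-22}\sum_n\|(A_0+s_n)Y_n\|^2 .
$$
\end{lemma}

\begin{proof}
Let $d_n(\xi)$ be the modulus of the Fourier coefficient of $(A_0+s_n)Y_n$. Then
\begin{equation}\label{26}
||\xi|-s_n|\,|\hat Y_n(\xi)|\le d_n(\xi),\qquad |(i\xi,s_n)\times\hat Y_n(\xi)|\le d_n(\xi).
\end{equation}
Call $(n,\xi)$ \emph{resonant} if $||\xi|-s_n|\le q^{11}$. The first inequality takes care of all other pairs. Fix a resonant pair with $\xi_1,\xi_2\ge0$. Since $k^n\cdot\xi\ge0$, the second inequality gives
\begin{equation}\label{27}
|\hat Y_n(\xi)|\le2|(ik^n/|k^n|,-1)\cdot\hat Y_n(\xi)|+3d_n(\xi)/s_n .
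\end{equation}
The Fourier coefficient of $F=\sum c_nW^l_{k^n}\cdot Y_n$ at $p=\xi+k^n$ is
\begin{equation}\label{28}
\hat F(p)=\frac14\sum_{n',\sigma}\pm c_{n'}(i\sigma k^{n'}/|k^{n'}|,-1)\cdot\hat Y_{n'}(p-\sigma k^{n'}),
\end{equation}
where $\sigma\in\{1,\sigma_1,\sigma_2,\sigma_1\sigma_2\}$. We determine which terms are resonant. Put $f_\sigma(s)=|p|^2-2p\cdot\sigma k(s)$. Then
$$
\delta_{n'\sigma}:=||p-\sigma k^{n'}|-s_{n'}|\ge\frac{|f_\sigma(s_{n'})|}{3(s_n+s_{n'})}-Cq^{10}.
$$
Note that $0\le p_1\le1.26s_n$, $p_2\ge0.96s_n$ and $|p|\le2.1s_n$, while $0\le k_1'\le1/4$ and $0.96\le k_2'\le1.04$.

For $\sigma=\sigma_2,\sigma_1\sigma_2$ these bounds give $f_\sigma\ge|p|^2$. For $\sigma=1,\sigma_1$ they give $s_n\le-f_\sigma'\le6s_n$, so $f_\sigma$ has a single zero $s^\sigma\le5s_n$. Moreover, $f_1(s_n)=O(q^{11}s_n)$ and $f_{\sigma_1}(s_n)=f_1(s_n)+4p_1k_1(s_n)\ge3k_1(s_n)^2$. Hence
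$$
s^1=s_n+O(q^{11}),\qquad s^{\sigma_1}\ge s_n+\min(s_n,K^2/s_n)/32 .
$$
If $\sigma\in\{1,\sigma_1\}$ and $s_n/2\le s_{n'}\le10s_n$, then $\delta_{n'\sigma}\ge|s_{n'}-s^\sigma|/33-Cq^{10}$ and $c_{n'}\le Cc_n$. For the other terms, of which there are at most $CK$, we have $\delta_{n'\sigma}\ge cKq^{-18}$. The separation of the points $s_{n'}$ now has three consequences.

1) The only resonant term with $\sigma=1$ is $n'=n$. In particular, the map $(n,\xi)\mapsto p$ is injective.

2) There is at most one other resonant term. It has $\sigma=\sigma_1$ and an index $n''$ with $s_{n''}\ge s_n+\min(s_n,K^2/s_n)/40$. By the definition of $c(s)$ this gives $c(s_{n''})\le10^{-3}c(s_n)$.

3) The sum of $(c_{n'}/c_n)^2\delta_{n'\sigma}^{-2}$ over the nonresonant terms is at most $Cq^{-22}$.

Thus \eqref{26}--\eqref{28} and the Cauchy inequality yield
$$
|\hat Y_n(\xi)|\le C|\hat F(p)|+\frac1{30}|\hat Y_{n''}(p-\sigma_1k^{n''})|+Cq^{-11}\Big(\sum_{n',\sigma}d_{n'}(p-\sigma k^{n'})^2\Big)^{1/2}.
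$$
Take the $\ell_2$-norm in $(n,\xi)$, using 1). Passing to all four quadrants costs a factor at most two, and the middle term is absorbed.
\end{proof}

\section{The medium and the approximate solution}
The parameters are chosen in the following order: $\gamma$; then $R$; then a large integer $j_0$; then $k_0$ and $w$ from Lemma \ref{l22} with $\omega_0\ge5\cdot2^{j_0}+5$; and last a large integer $j_1$. Constants denoted by $C_*$ may depend on everything except $j_1$. For $j\ge j_0$ put
$$
K_j=2^j,\quad q_j=K_j^\gamma,\quad b_j=q_j^8,\qquad T=j_1^2,\quad N=125K_{j_1}q_{j_1}^{-13},
$$
$$
N_j=\lceil Nq_j^5\rceil,\qquad \ell_j=Tq_j^{-6}.
$$
The index $j$ is dropped when the scale is clear.

A \emph{cell} of scale $j$ is an interval of length $2\ell_j$. Its \emph{window} $I$ is the concentric interval of length $2/b_j$. The centre is denoted by $t_I$, and the doubled window by $2I$. A \emph{pulse} consists of a rising cell followed by a falling cell of the same scale. In these cells $g$ is given by \eqref{24} with $t-t_I$ in place of $t$.

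Starting from $t=4+4T$, place side by side $N_{j_0}$ pulses of scale $j_0$, then $N_{j_0+1}$ pulses of scale $j_0+1$, and so on. Their total length is at most $NT/2$, and they accumulate at a point $t_\infty$. Take any
$$
\Lambda\in[t_\infty+4T,t_\infty+5T]
$$
and repeat the pulses $\Lambda$-periodically, with $g=0$ elsewhere. We also repeat $w-1$ periodically, and call the intervals $|t-n\Lambda|<1$ \emph{wells}. Set
$$
m=(we^{2g},e^{-2g}).
$$
The part of $g$ of scale $j$ has $C^\alpha$-norm $O(b_jK_j^{\alpha-1})$. Hence
\begin{equation}\label{31}
m\in C^\alpha\qquad\text{for }\alpha<1-8\gamma .
\end{equation}

Next we define a weight $\ph(t)=\int_0^t\tau$. The function $\tau$ is continuous, vanishes for $t\le3$ and is linear on $[3,4]$, with $\tau(4)=5K_{j_0}+4$. For $t>4$
$$
\tau'=-T^{-1}-T\,{\bf1}_{\rm wells}+\sum_I\tfrac12\varkappa_Ib\,{\bf1}_I .
$$
Thus the window $I$ adds $\varkappa_I$ to $\tau$. The numbers $\varkappa_I$ are chosen from left to right.

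The pulses of scales $j\le j_1$ in $(0,\Lambda)$ are declared \emph{active}; let $t_1$ be the point where they end. In their falling cells $\varkappa_I=-q^7$. In their rising cells $\varkappa_I=5K_j/N_j+q^7+4q^{-6}$, which is at most $b/20$. Then $\tau$ passes from $5K_j$ to $10K_j$ along the pulses of scale $j$, and $\tau(t_1)=10K_{j_1}$.

For a pulse to the right of $t_1$, let $s$ be the value of $\tau$ at its left end.
\begin{itemize}
\item If $s<Kq^{-9}$, the pulse is \emph{omitted}, and $\varkappa_I=0$ in both cells.
\item If $s>RK$, the pulse is \emph{passive}, and $\varkappa_I=-C_1b$ in both cells.
\item Otherwise the pulse is \emph{active}. If $4K\le s\le16K$, then $\varkappa_I=\delta b$ in the rising cell, where $\delta=10^{-4}$. In all remaining cases $\varkappa_I=-q^7$.
\end{itemize}
No pulse in $t<0$ is active. Such a pulse is called omitted if $K_{j_1}<Kq^{-9}$. For any cell, $s_I$ denotes the value of $\tau$ at its left end.

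\begin{lemma}\label{l31}
Let $R$ and $j_1$ be large. For $t\ge t_1$ we have $\tau(t)\ge9K_{j_1}$, and $|\tau-\tau(t)|\le\tau(t)/20$ on $[t,t+\Lambda]$. For the active cells among the translates of a given cell, the numbers $s_{I+n\Lambda}$ lie in $[Kq^{-9}/2,2RK]$ and are at least $q^{12}$ apart.
\end{lemma}

\begin{proof}
Across a single pulse $\tau$ changes by $O(\tau^{1/2})$. This gives the stated range of $s_I$.

Suppose that $t\ge t_1$ and $s=\tau(t)\ge9K_{j_1}$, and put $A=\delta Ns^{13\gamma}\le s/80$. Consider the part of $[t,t+\Lambda]$ before $|\tau-s|$ first reaches $s/10$. At most three scales give positive $\varkappa_I$ there, so the total increase of $\tau$ is at most $4A\le s/20$. The total decrease is at most
$$
\frac\Lambda T+2T+2C_1\!\!\sum_{K_j\le2s/R}\!\!N_jb_j+2\!\!\sum_{K_jq_j^{-9}\le2s}\!\!N_jq_j^7
\le C_\gamma N\left((s/R)^{13\gamma}+s^{12\gamma/(1-9\gamma)}\right).
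$$
This is at most $A/10$ if first $R$ and then $j_1$ are large. So $|\tau-s|\le s/20$ on the whole interval. There is a scale with $5K_j\le s<10K_j$, and all its rising cells have $\varkappa_I=\delta b_j$. Hence
$$
\tau(t+\Lambda)-\tau(t)\ge\delta N_jb_j-A/10\ge A/2 .
$$
Starting from $t_1$, we obtain the first assertion by induction. The separation to the right of $t_1$ follows as well, because $A/2\ge q^{12}$ when $s\ge Kq^{-9}/2$.

Now let $t<t_1$ be the left end of an active cell. If $\tau(t)\le9K_{j_1}$, then $\tau(t+\Lambda)-\tau(t)\ge K_{j_1}/2$. Otherwise the cell has scale $j_1$, $\tau(t)\le10K+b$, and $[t_1,t+\Lambda]$ contains at least $N_{j_1}/2$ rising cells of this scale. The bound on the decrease then gives $\tau(t+\Lambda)\ge10K+\delta Nq^{13}/4$.
\end{proof}

Let $\rho=10K_{j_1}$ for $t\le t_1$. For $t\ge t_1$ let $\rho$ be the piecewise linear function equal to $\tau$ at the points $t_1+n\Lambda$. Let $\tilde g$, $\tilde m$ be obtained from $g$, $m$ by deleting the omitted pulses. The definitions and Lemma \ref{l31} give
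\begin{equation}\label{32}
|\rho'|\le\rho/4,\quad \tau+|\n\tilde m|\le C\rho,\quad \rho|m-\tilde m|\le C/q_{j_1},\quad \rho e^{-\ph}\le10K_{j_1}.
\end{equation}

To each active cell we attach a frequency $k=k^I\in\Gamma$. Put $k_1=K$ if $k_1(s_I)\ge K-2q^{10}$, and $k_1=\lfloor k_1(s_I)\rfloor$ otherwise. Choose $k_2>0$ so that $|k|=s_I-q^7/2+O(1)$. Then $k^I=k(s_I)+O(q^{10})$. Let $X^l_I$ and $p_l$ be given by Lemma \ref{l25}, with the origin moved to $t_I$. In the cell,
$$
(\log(e^\ph p_l))'=\tau-s_I+q^7/2-\iota\,b\chi K/|k|+O(q^6).
$$
To the left of the window $\iota\chi=0$, and this expression is at least $q^7/4$. To the right of the window it is at most $-q^7/4$. Indeed, either $\varkappa_I=-q^7$, or $\varkappa_I\le b/20$ while $\iota\chi=1$ and $|k|\le16K$. Its modulus never exceeds $b/2$. Therefore
\begin{equation}\label{33}
\tfrac13\le e^{\ph-\ph(t_I)}p_l\le3\ \text{ on }2I,\qquad e^{\ph-\ph(t_I)}p_l\le Ce^{-q^7|t-t_I|/4}\ \text{ in the cell}.
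\end{equation}

The approximate solution is
$$
G=\zeta(t/T)G_0+\sum_{I\ \rm active}K^8G_I,\qquad
G_I=c(s_I)e^{-\ph(t_I)}\zeta\Big(\frac{t-t_I}\ell\Big)(X^1_I+X^2_I).
$$
Its terms have disjoint supports, and ${\cal K}G=0$. Also $G\in L_2$, because the active cells of the $n$-th period have $K\le C4^nK_{j_1}^2$, while $\ph\ge K_{j_1}(n-1)\Lambda$ there. Only the derivatives of the cut-offs contribute to $L_mG$. Each cell has at most $CK$ active translates, and $\log N=O(\sqrt T)$. So for large $j_1$ the bounds \eqref{33} and $\omega_0\ge\tau(4)+1$ give
\begin{equation}\label{34}
\|e^\ph L_mG\|^2\le C_*e^{-T}+C\sum_jN_jK_j^{20}e^{-Tq_j/4}\le e^{-T/2}.
\end{equation}

\section{The a priori estimate}
For a window $I\subset(0,\Lambda)$ let $I_n=I+n\Lambda$ run over its active translates. Define
$$
O_Iy=\sum_n(e^\ph mG_{I_n}\circ y)(x',t+n\Lambda),\quad t\in2I,\qquad O_0y=e^\ph G_0\circ y .
$$
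Let $S_I$ be the convolution with a standard radial mollifier of radius $K^{-3}$. Let $S_0$ be a similar convolution, whose radius is less than $1/2$ and will be chosen independently of $j_1$. Put
$$
{\cal O}'y=\big(b\,S_IO_Iy|_{\T\times I}\big)_I,\qquad {\cal O}y=\big(S_0O_0y|_{\T\times I_0},\ {\cal O}'y\big),
$$
with values in the orthogonal sum of the spaces $L_2$. On active cells $b(\sum_nc(s_{I_n})^2)^{1/2}\le Kq^{-9}\le C\rho$, so
\begin{equation}\label{41}
\|{\cal O}y\|\le C_*\|\rho y\| .
\end{equation}
We write ${\cal L}_m=e^{-\ph}(L_m+{\cal K})e^\ph$ and $\div_\tau=e^{-\ph}\div e^\ph$. Let $\cal B$ be the set of pairs $h$ of real $\Lambda$-periodic Lipschitz functions, even in $x_1$ and $x_2$, with $|h|,|\n h|\le1/T$. Products such as $m(1+h)$ are componentwise.

\begin{theorem}\label{t41}
If $j_0$ and then $j_1$ are large, then for all $h\in\cal B$ and all compactly supported symmetric $y\in C^{1,1}$
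$$
\|y\|\le C_*\sqrt T\left(\|\rho{\cal L}_{m(1+h)}y\|+\|{\cal O}y\|\right).
$$
\end{theorem}

\begin{proof}
In steps 1)--4) we prove that for compactly supported $y\in H^1$
\begin{equation}\label{42}
\|y\|\le C_*\sqrt T(F(y)+\|{\cal O}y\|),\qquad F(y)=\|{\cal L}_{\tilde m}y\|+\|\div_\tau(\tilde my)\| .
\end{equation}

1) \emph{A Carleman inequality.} Let $y=(y_E,y_H)$ be supported in $t>4$, and put $Z=(e^{\tilde g}y_E,e^{-\tilde g}y_H)$. On pairs of quaternion functions define
$$
A(\Phi,\Psi)=(A_0\Phi-e_3\Phi\n\tilde g,\ A_0\Psi+e_3\Psi\n\tilde g),\qquad J(\Phi,\Psi)=(e_3\Psi,e_3\Phi),
$$
and let $P=\dd_t+A+\tau+\la J$. By \eqref{21},
\begin{equation}\label{43}
\|PZ\|\le C_*(F(y)+\|Z\|_{\rm wells}).
\end{equation}
Left and right multiplications by vectors are antisymmetric and commute with each other. Hence $A$ is symmetric, $J^*=-J$, $J^2=-1$ and $AJ=-JA$.

Write $\tau+\la J=re^{2\theta J}$ with $r=(\tau^2+\la^2)^{1/2}$ and $0<\theta<1/\tau$. For $Z_1=e^{\theta J}Z$ we obtain
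\begin{equation}\label{44}
e^{-\theta J}PZ=(\dd_t+A+r)Z_1+(e^{-2\theta J}-1)\dd_tZ_1-\theta'Je^{-2\theta J}Z_1 .
\end{equation}
Integration by parts gives
$$
\|(\dd_t+A+r)Z_1\|^2\ge\|\dd_tZ_1\|^2+\int(-r'-|\dd_t\n\tilde g|)|Z_1|^2dx .
$$
Let $\nu=b^2$ on the active windows and $\nu=|\tau'|$ elsewhere. Then $\nu\ge1/T$, and $\nu\ge T$ on the wells. The bracket under the integral is at least $-Cb^2$ on the active windows. Elsewhere it is at least $\nu/4$; on the passive windows this follows from the choice of $C_1$. Since $|\tau'|\le\min(\nu,\tau^2)$, we have $|\theta'|\le\nu^{1/2}/\tau$. As $\tau\ge K_{j_0}$, the last two terms in \eqref{44} are absorbed, and
\begin{equation}\label{45}
\|\dd_tZ\|^2+\|\nu^{1/2}Z\|^2\le C\|PZ\|^2+C\sum_{I\ \rm active}b^2\|Z\|_I^2 .
\end{equation}

2) \emph{The active windows.} Fix $I\subset(0,\Lambda)$ and put
$$
{\cal E}_I^2=\sum_n\left(\|PZ\|^2_{2I_n}+\|\dd_tZ\|^2_{2I_n}+b^2\|Z\|^2_{I_n}\right).
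$$
On $2I_n$ we have $|\tau-s_{I_n}|+|\n g|\le Cb$. By the Poincar\'e inequality in $t$,
$$
\sum_n\left(b^2\|Z\|^2_{2I_n}+\|(A_0+s_{I_n})Z\|^2_{2I_n}\right)\le C{\cal E}_I^2,\qquad
\sum_n\|\n Z\|^2_{2I_n}\le CK^2{\cal E}_I^2 .
$$
Let $t\in I$. By Lemma \ref{l25} and \eqref{33}, the $l$-th component of $O_Iy$ has the form
$$
\sum_nc_n\big(W^l_{k^{I_n}}+O(\eta_n)\big)\cdot Y_n,\qquad 1/3\le c_n/c(s_{I_n})\le3,
$$
where $Y_n$ is the $l$-th field of the pair $Z(\cdot,t+n\Lambda)$.

We have $\sum c_n^2\eta_n^2\le Cq^{-4}$. Indeed, $\eta_n\le Cq^{26}/K$ unless $K/2<k_1<K$. In the latter case $c_n\le C$, and the numbers $K-k_1\ge q^{10}$ are at least $q^{12}/5$ apart.

By Lemma \ref{l31}, Lemma \ref{l26} applies for each $t\in I$. The remainders $O(\eta_n)$ are absorbed by the Cauchy inequality, so
$$
\sum_n\|Z\|^2_{I_n}\le C\|O_Iy\|_I^2+Cq^{-22}{\cal E}_I^2 .
$$
Furthermore, $\|\n O_Iy\|_{2I}\le CK^2{\cal E}_I$, whence $\|(1-S_I)O_Iy\|_I\le CK^{-1}{\cal E}_I$. Multiply by $b^2=q^{16}$ and sum over $I$. The last sum in \eqref{45} is then at most $C\|{\cal O}'y\|^2+Cq_{j_0}^{-6}\sum{\cal E}_I^2$.

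For large $j_0$ the parts of $\sum{\cal E}_I^2$ containing $\dd_tZ$ and $Z$ are absorbed by the left-hand side of \eqref{45}. For large $T$ the same is true of the last term in \eqref{43}. Thus
\begin{equation}\label{46}
\|\dd_tZ\|+T^{-1/2}\|y\|\le C_*(F(y)+\|{\cal O}'y\|).
\end{equation}

3) \emph{The left half-cylinder.} Let $y$ be supported in $t<3$, where $\ph=0$. We claim that
\begin{equation}\label{47}
\|y\|\le C_*\|{\cal L}_{\tilde m}y\| .
\end{equation}
If $y$ is supported within distance $2T$ of a well with $n<0$, this is the invertibility of $L^0+\langle\cdot,\Theta\rangle\Theta$. Near the well with $n=0$ it follows from Lemma \ref{l22}, since $y$ vanishes for $t>3$ and $G_0$ does not. Away from the wells it follows from $\|L_1^{-1}\|\le2$ and $|\tilde m-1|\le1/2$.

In general, take a quadratic partition of unity in $t$ subordinate to these regions, constant near the wells and with derivatives $O(1/T)$. It commutes with $\cal K$. Its commutators with $\cal R$ contribute $O(\|y\|/T)$ and are absorbed.

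4) \emph{Gluing.} For general $y$ put $B=F(y)+\|{\cal O}y\|+\|y\|_{I_0}$. Cut $y$ off inside $(2,3)$ and inside $(4,5)$, and apply \eqref{47} and \eqref{46}. This gives $\|y\|\le C_*\sqrt TB$. Using the term $\|\dd_tZ\|$ in \eqref{46}, we also get $\|y\|_{(1,6)}\le C_*B$. By ellipticity of the div--rot system,
$$
\|y\|_{H^1(\T\times(3/2,11/2))}\le C_*B .
$$
Apply Lemma \ref{l23} to $e^\ph y$. Choosing first $\eta$ and then the radius of $S_0$ small, we obtain $\|y\|_{I_0}\le B/2+C_*(F(y)+\|{\cal O}y\|)$. This proves \eqref{42}. By truncation, \eqref{32} and \eqref{41}, it extends to all $y$ with $\rho y,\n y\in L_2$.

5) \emph{Removal of the divergence.} Let $m_1=\tilde m(1+h)$. We have
$$
\div_\tau(m_1y)=(1+h)\div_\tau(\tilde my)+\n h\cdot\tilde my,
$$
and $|h|,|\n h|\le1/T$. So for large $T$ the estimate \eqref{42} holds with $m_1$ in place of $\tilde m$.

Let $y$ be as in the theorem, $f={\cal L}_{m_1}y$ and $f_1=(\la m_1)^{-1}f$. Since $\div\Theta=0$, we have $\div_\tau(m_1(y+f_1))=0$. Let the pair of scalar functions $u$ solve $(1-\Delta)u=\div f_1$. It belongs to $H^2$ and decays like $e^{-|t|}$. Multiplying the equation by $\rho^2u$ and using $|\rho'|\le\rho/4$, we get
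$$
\|\rho u\|+\|\rho\n u\|\le C\|\rho f\| .
$$
Now $\rot\n u=0$ and $\div(f_1+\n u)=u$. Hence, by \eqref{32}, the pair $y_1=y-\n u$ satisfies
$$
\|{\cal L}_{m_1}y_1\|\le C_*\|\rho f\|,\qquad \|\div_\tau(m_1y_1)\|=\|\div_\tau(m_1(f_1+\n u))\|\le C_*\|\rho f\| .
$$
Apply \eqref{42} to $y_1$ and \eqref{41} to $\n u$. This gives the assertion with $m_1$ in place of $m(1+h)$. Finally, by \eqref{32}, restoring the omitted pulses changes the right-hand side by at most $C_*j_1q_{j_1}^{-1}\|y\|$. This is absorbed for large $j_1$.
\end{proof}

\section{Proof of Theorem \ref{t12}}
a) We only have to exclude eigenvalues. Let $(E,H)\ne0$ be a symmetric solution corresponding to an eigenvalue $\la$. By Theorem \ref{t11}, the fields $\Phi=\er^{1/2}E$ and $\Psi=\mu^{1/2}H$ belong to $H^1(\T\times\R)$. Put $g_1=\frac12\log\er$, $g_2=\frac12\log\mu$, $n=(\er\mu)^{1/2}$. By \eqref{21},
$$
D\Phi=-\Phi\n g_1+\la n\Psi,\qquad D\Psi=-\Psi\n g_2+\la n\Phi .
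$$
Applying $D$ once more, we obtain in the sense of distributions
$$
-\Delta\Phi=-(D\Phi)\n g_1-\sum_ie_i\Phi\,\dd_i\n g_1+\la(\n n)\Psi+\la nD\Psi,
$$
and similarly for $\Psi$. Substitute the expressions for $D\Phi$ and $D\Psi$. Then $(\Phi,\Psi)$ lies in the kernel of $-\Delta+V$, where $V$ is a periodic matrix potential of the form considered in Lemma \ref{l21}.

The map $V:H^1(\T^3)\to H^{-1}(\T^3)$ is compact, since it is a norm limit of smooth potentials. So
$$
-\dd_1^2-\dd_2^2+(-i\dd_t+z)^2+V
$$
is an entire family of Fredholm operators of index zero. By the Floquet transform it has a nontrivial kernel for a set of real $z$ of positive measure. By the analytic Fredholm theorem it is then invertible for no $z\in\mathbb C$. But Lemma \ref{l21} shows that it is invertible at $z=\pi+i\tau$ for some $\tau$. This contradiction proves a).

\medskip
b) Take an integer multiple $\beta\ge2$ of $a_1/a_2$ such that $\beta^2$ is an integer or is irrational. Take $\gamma\le10^{-6}$ with $8\gamma<1-\alpha$. We use the construction of Sections 3 and 4, with $\Lambda$ chosen so that $a_1\Lambda/\pi$ is an integer.

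For $h\in\cal B$ let ${\cal F}(h)$ be the set of all $h'\in\cal B$ for which there is a symmetric $v$ with
\begin{equation}\label{51}
(L_{m(1+h)}+{\cal K})v-\la mh'G=-L_mG,\qquad \|\rho^{-1}e^\ph v\|\le e^{-T/5}.
\end{equation}
The equation is understood in the sense of distributions.

We show that ${\cal F}(h)$ is nonempty. By Theorem \ref{t41} and \eqref{34}, the functional
$$
(\rho{\cal L}_{m(1+h)}y,\ {\cal O}y)\mapsto-\langle e^\ph L_mG,y\rangle
$$
is well defined and has norm at most $C_*\sqrt Te^{-T/4}$. Represent it by an element $(v_1,f_0,(f_I)_I)$ of the closure of its domain. Then $v_1$ is symmetric, and $f_0$, $f_I$ are even in $x_1,x_2$. Extend $f_0$ and $f_I$ by zero. Put $v=\rho e^{-\ph}v_1$, and let $h'$ be the $\Lambda$-periodic extension of
$$
-\la^{-1}\Big(S_0f_0+\sum_IbK^{-8}S_If_I\Big).
$$
The definitions of $\cal O$ and $G$ show that the equation in \eqref{51} holds on all test fields $e^\ph y$. The terms of $h'$ have disjoint supports, and $\|S_If_I\|_{C^1}\le CK^{15/2}\|f_I\|$. Hence $|h'|+|\n h'|\le C_*\sqrt Te^{-T/4}$. For large $j_1$ we get $h'\in{\cal F}(h)$.

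The set $\cal B$ is convex and compact in the uniform norm. The sets ${\cal F}(h)$ are convex. The graph of $\cal F$ is closed, because the admissible $v$ form a weakly compact set. By the Kakutani--Fan--Glicksberg theorem \cite{Gl}, a set-valued map of a compact convex set into itself with a closed graph and nonempty convex values has a fixed point. So there is $h\in{\cal F}(h)$. For this $h$ the pair $X=G+v$ satisfies
$$
(L_{m(1+h)}+{\cal K})X=0 .
$$
By \eqref{32}, $\|v\|\le10K_{j_1}e^{-T/5}$, which tends to zero as $j_1\to\infty$. Thus $X\in L_2$, and $\langle X,\Theta_0\rangle=\langle G_0,\Theta\rangle+\langle v,\Theta\rangle\ne0$ for large $j_1$. Lemma \ref{l24} gives $L_{m(1+h)}X=0$.

The coefficients $(\er,\mu)=m(1+h)$ are positive and $\Lambda$-periodic, and they belong to $C^\alpha$ by \eqref{31}. After the change of variables $x\mapsto x/\Lambda$ the period becomes $1$. The planes of symmetry become $x_1\in(\pi/\Lambda)\Z$ and $x_2\in(\pi/(\beta\Lambda))\Z$. By the choice of $\beta$ and $\Lambda$ they include the four walls of $\Pi$. The restriction of the rescaled $X$ to $\Pi$ therefore gives an eigenfunction of $\cal M$ with the eigenvalue $\Lambda/2$. This completes the proof of Theorem \ref{t12}.

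\end{document}
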